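\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cut}{\texttt{Cut}}
\newcommand{\MC}{\texttt{Max-Cut}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Po}{Po}

\title{Exact MAX CUT in Sparse Weighted Random Intersection Graphs\\ and its Separation from Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R$ be an $n\times n$ matrix whose entries are independently $1$ with probability $c/n$ and $0$ otherwise. It defines a random intersection graph with weight matrix $\R^T\R$, and a set system with incidence matrix $\R$. Nikoletseas, Raptopoulos and Spirakis proved that, for $c<1$, their weak bipartization algorithm finds with high probability a coloring that has both maximum cut weight and minimum discrepancy. They conjectured that the algorithm terminates in polynomial time for every constant $c$, and that some coloring of minimum discrepancy always gives an asymptotically maximum cut.

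We disprove both conjectures. For every $c\ge 4.6$, with high probability the algorithm has no state in which it can stop, and every coloring of minimum discrepancy misses the maximum cut by a constant factor. We also find the sharp threshold up to which the algorithm terminates however its free choices are made: it is the root $c_0=1.4737\ldots$ of $2c+e^{-2c}=3$. We then pass this threshold with a deterministic polynomial time algorithm that solves both problems exactly, with high probability, for all $c\le 5/2$. Finally, for large $c$ we raise the guaranteed relative gain of the majority algorithm over a random cut from order $c^{-3/2}$ to $0.69/c$. No algorithm can gain more than $1/c$.
\end{abstract}

\section{Introduction}

A cut of a weighted graph splits the vertices into two classes, and its weight is the total weight of the edges between the classes.

\begin{definition}[\textsc{Weighted Max Cut}]
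The input is a graph $G$ with nonnegative edge weights. The task is to find a cut of the largest possible weight, which is denoted by $\MC(G)$.
\end{definition}

The problem is hard in the worst case, and much work has gone into its behavior on random inputs. In the Erd\H{o}s--R\'enyi graph with $\gamma n$ edges, the number of edges missed by a maximum cut jumps from $O(1)$ to $\Omega(n)$ at $\gamma=\frac12$ \cite{CGHS}. The asymptotics for large $\gamma$ were found in \cite{DMS}. Nikoletseas, Raptopoulos and Spirakis \cite{NRS} began the study of the problem in the following weighted version of the random intersection graphs of \cite{KSS}.

\begin{definition}[Weighted random intersection graph]
Take a set $V$ of $n$ vertices and a set of $m$ labels. Each vertex $v$ receives each label $\ell$ independently with probability $p$, and $\R_{\ell,v}\in\{0,1\}$ records whether it does. A random instance $G$ of $\overline{\mathcal G}_{n,m,p}$ joins two vertices by an edge whose weight is the number of labels they share.
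\end{definition}

The sets $L_\ell=\{v:\R_{\ell,v}=1\}$ form a set system $\Sigma$. The discrepancy of a coloring $\x\in\{\pm1\}^V$ is $\disc(\Sigma,\x)=\|\R\x\|_\infty$, and $\disc(\Sigma)$ is its minimum over $\x$. A maximum cut minimizes $\|\R\x\|_2$ instead. The two problems have the same solutions when $\disc(\Sigma)\le1$, and Altschuler and Niles-Weed \cite{AN} proved that this holds with high probability once $n\ge Cm\log m$. For $m=n$ and growing degrees, upper and lower bounds on the discrepancy are given in \cite{BM,MMPP}.

The algorithmic results of \cite{NRS} concern the sparse square case $m=n$, $p=c/n$, with $c$ constant. There the Weak Bipartization Algorithm replaces each label by a random matching and redraws matchings in order to remove odd cycles. For $c<1$ it is shown to solve both problems exactly in polynomial time, with high probability. For large $c$, the Majority Cut Algorithm is shown to beat a random cut by a factor $1+\beta$ with $\beta\ge\sqrt{16/(27\pi c^3)}-o(1)$. We know of no later improvement of either result. That paper ends with two conjectures.

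\begin{conjecture}[\cite{NRS}]\label{conj:A}
For $m=n$, $p=c/n$ and every constant $c\ge1$, the Weak Bipartization Algorithm stops in polynomial time with high probability.
\end{conjecture}

\begin{conjecture}[\cite{NRS}]\label{conj:B}
For $m=n^\alpha$, $\alpha\le1$ and $mp^2=O(1)$, with high probability some coloring of minimum discrepancy has cut weight $(1-o(1))\MC(G)$.
\end{conjecture}

\subsection{Our Contribution}

We extend the range in which both problems can be solved exactly in polynomial time from $c<1$ to $c\le5/2$ (Theorem~\ref{thm:exact}). In this range we also obtain an exact formula for $\MC(G)$. The algorithm belongs to the unit clause family \cite{CF,AKKT}. As in the work of Frieze and Suen \cite{FS}, a local repair step is added to make it succeed with high probability.

No such result can hold for all $c$, because \emph{Conjecture~\ref{conj:B} is false for every $c\ge4.6$} (Corollary~\ref{cor:B}). We prove more: the discrepancy of $\Sigma$ is bounded by a constant, whereas every asymptotically maximum cut has unbounded discrepancy (Theorem~\ref{thm:sep}). The proof computes neither optimum. It compares the effect of a rare local configuration with the effect of adding random labels, in the spirit of arguments of Aizenman and Grimmett \cite{AG} and of Friedgut \cite{Fr}.

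The Weak Bipartization Algorithm leaves open which matching is redrawn next. In Theorem~\ref{thm:weak} we show that it succeeds under every selection rule if $c<c_0=1.4737\ldots$, and that a simple rule makes it run forever if $c>c_0$. For $c\ge4.6$ it runs forever under every rule, so \emph{Conjecture~\ref{conj:A} is false however the algorithm is implemented}.

Finally, Theorem~\ref{thm:majority} determines the order of the gain of the Majority Cut Algorithm: for large $c$ it lies between $0.69/c$ and $1/c$.

We do not decide whether the two problems have a common solution when $5/2<c<4.6$. Three of the longer proofs are placed in the Appendix.

\section{Notation and preliminary results}

From now on $m=n$ and $p=c/n$ for a constant $c>0$. We write whp for ``with probability tending to $1$ as $n\to\infty$''. The set of labels of a vertex $v$ is $S_v$, and $\Cut(G,\x)$ is the weight of the cut defined by $\x$. The \emph{incidence graph} $I$ joins each label $\ell$ to the vertices of $L_\ell$. For $X\subseteq V$, we let $I[X]$ be its subgraph induced by $X$ and the labels that meet $X$.

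A label is \emph{strong} if it has at least three vertices, and a \emph{pair} if it has exactly two. The pairs form a multigraph $G_2$ on $V$. In multigraphs, two parallel edges count as a cycle. A label $\ell$ is \emph{balanced} by $\x$ if $|[\R\x]_\ell|\le1$. A label of size $k$ and signed sum $s$ contributes $(k^2-s^2)/4$ to the cut, and $k\equiv s\pmod 2$. Therefore
\begin{equation}\label{eq:cut}
\Cut(G,\x)=\frac14\Big(\sum_\ell|L_\ell|^2-\|\R\x\|_2^2\Big)=\sum_\ell\big\lfloor |L_\ell|^2/4\big\rfloor-\df(\x),
\end{equation}
where $\df(\x)=\sum_\ell\lfloor[\R\x]_\ell^2/4\rfloor$ is the \emph{deficit} of $\x$. Balanced labels contribute $0$ to the deficit, and all others contribute at least $1$.

\begin{definition}
Suppose that the cycles of $G_2$ are vertex-disjoint. A coloring is \emph{perfect} if it balances all labels except for exactly one pair on each odd cycle of $G_2$.
\end{definition}

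\begin{lemma}\label{lem:perfect}
A perfect coloring has maximum cut weight and minimum discrepancy.
\end{lemma}
\begin{proof}
Every coloring has a monochromatic pair on each odd cycle of $G_2$. Hence a perfect coloring minimizes the deficit, and if there is an odd cycle then its discrepancy $2$ is optimal. If there is none, it minimizes every $|[\R\x]_\ell|$ separately.
\end{proof}

\subsection{Standard facts}

With probability $1-n^{-\omega(1)}$ all labels have size at most $\log n$. We also use the following facts; see \cite{JLR} for background.

\begin{description}
\item[(F1)] Consider $(d+o(1))n/2$ independent uniform edges on $n$ vertices. If $d<1$, then whp every component has $O(\log n)$ vertices and at most one cycle, and the number of edges on cycles is bounded in probability. If $d>1$, then whp there is a subtree with $\Omega(n)$ vertices and depth $O(\log n)$. This follows from the existence of the giant component and its logarithmic diameter \cite[Theorem 1.1]{RW}.
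\item[(F2)] For each $\epsilon>0$ there is $\delta>0$ such that whp every subgraph of $I$ with $s\le\delta n$ nodes has at most $(1+\epsilon)s$ edges. Indeed, the union bound gives a failure probability of at most $\sum_{s\le\delta n}(C(s/n)^\epsilon)^s$ with $C=C(c,\epsilon)$.
\item[(F3)] (Efron--Stein inequality.) If $Y$ is a function of independent variables and $Y^{(i)}$ is obtained by resampling the $i$-th one, then $\operatorname{Var}Y\le\frac12\sum_i\E(Y-Y^{(i)})^2$.
\end{description}

Fact (F1) applies to $G_2$ with $d=c^2e^{-c}\le4/e^2<1$. So for every $c$ the cycles of $G_2$ are whp disjoint, and the number $N_{odd}$ of odd ones is bounded in probability.

\section{Separation of Max-Cut from discrepancy}

We begin with two simple estimates. The first is a first moment bound. Bounds of this kind for $np\to\infty$ appear in \cite{AN,MMPP}.

\begin{lemma}\label{lem:linear}
For every $c\ge4.6$ there is $\eta>0$ such that whp every coloring leaves at least $\eta n$ labels unbalanced.
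\end{lemma}
\begin{proof}
Let $q_k$ be the probability that $k$ fair signs have sum in $\{-1,0,1\}$, and let $w_k=-\log_2q_k\le k$. We have $q_0=q_1=1$ and, for $j\ge1$, $q_{2j}=\frac12q_{2j-1}$ and $q_{2j+1}=\frac{2j+1}{2j+2}q_{2j-1}$. Hence, for $\xi\sim\Po(c)$,
\[
\E w_\xi=\frac{(1-e^{-c})^2}{2}+\sum_{j\ge1}\Pr(\xi\ge2j+1)\log_2\frac{2j+2}{2j+1}.
\]
This increases with $c$, and at $c=4.6$ it exceeds
\[
0.489+0.837\cdot0.415+0.486\cdot0.263+0.181\cdot0.192+0.045\cdot0.152>1.005 .
\]
So there is a constant $k_0$ such that whp the sum of $w_{|L_\ell|}$ over the labels of size at most $k_0$ is at least $1.004n$. Condition on such label sizes.

Fix a coloring with a fraction $\theta$ of positive vertices. The labels are independent, and one of size $k\le k_0$ is balanced with probability
\[
q_k(4\theta(1-\theta))^{\lfloor k/2\rfloor}+O(1/n)\le(1+O(1/n))q_k .
\]
A union bound over the coloring and a set of $\lceil\eta n\rceil$ exempt labels bounds the failure probability by $2^n\binom{n}{\lceil\eta n\rceil}O(2^{-1.004n+k_0\eta n})$. This is $o(1)$ for small $\eta$.
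\end{proof}

\begin{lemma}\label{lem:bounded}
For every $c>0$, whp $\disc(\Sigma)\le2t$, where $t=\lceil2ec\rceil+4$.
\end{lemma}
\begin{proof}
The probability that, for some $s\ge1$, an $s\times s$ submatrix of $\R$ has at least $ts$ ones is at most
\[
\sum_{s=1}^n\binom ns^2\binom{s^2}{ts}p^{ts}\le\sum_{s=1}^n\Big[\Big(\frac{en}s\Big)^2\Big(\frac{ecs}{tn}\Big)^t\Big]^s\le\sum_{s=1}^n\Big(\frac s{2n}\Big)^s=o(1).
\]
Otherwise we use the rounding method of Beck and Fiala \cite{BF}, starting from the zero vector. While $s\ge1$ coordinates lie in $(-1,1)$, fewer than $s$ labels contain $t$ or more of them. We can therefore move these coordinates, keeping the sums of those labels at zero, until one more coordinate reaches $\pm1$. The sum of a label starts to change only when fewer than $t$ of its coordinates can still move, so it ends with absolute value below $2t$.
\end{proof}

The main result of this section says that a linear deficit forces all good cuts to have large discrepancy.

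\begin{theorem}\label{thm:sep}
Let $G$ be a random instance of $\overline{\mathcal G}_{n,n,c/n}$, and suppose that whp $\min_\x\df(\x)\ge\eta n$ for a constant $\eta>0$. Then for every integer $K\ge1$ there is $\delta>0$ such that whp every coloring with $\disc(\Sigma,\x)\le K$ satisfies
\[
\Cut(G,\x)\le\MC(G)-\delta n .
\]
\end{theorem}

\begin{proof}
Put $J=K+1$. We use a small constant $\epsilon>0$ and a large integer $d$, chosen in this order. Below, $C$ is a sufficiently large constant that depends only on $c$.

\medskip\noindent\emph{Step 1: traps.}
Fix $V_1\subset V$ of size $\lfloor\epsilon n\rfloor$, and let $V_0=V\setminus V_1$. Labels that meet $V_1$ are \emph{outer}, and the others form the \emph{bulk}. A \emph{trap} is a component of $I[V_1]$ whose labels are exactly the following:
\begin{itemize}
\item a \emph{center} $\{u_1,\dots,u_J\}\subseteq V_1$;
\item for each $j$, $d^2$ \emph{short legs}, each consisting of a pair $\{u_j,a\}$ with $a\in V_0$;
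\item for each $j$, $d^2$ \emph{long legs}, each consisting of pairs $\{u_j,w\}$ and $\{w,a\}$, with its own vertex $w\in V_1$ and with $a\in V_0$.
\end{itemize}
We call $a$ the \emph{foot} of the leg. Feet need not be distinct. A trap is a tree of constant size in $I[V_1]$, so the expected number of traps is $\Theta(n)$. Changing an entry of $\R$ changes this number by at most $2$, so its variance is $O(n)$ by (F3).

Condition on the columns of $V_1$ and the sizes of the outer labels. The sets $L_\ell\cap V_0$ remain independent. The feet are uniform in $V_0$, and each of the $M$ bulk labels contains each vertex of $V_0$ independently with probability $p$. Let $B(\x)$ be the deficit of the bulk. Whp the outcome on which we condition has $T=\Omega(n)$ traps, has no outer label larger than $\log n$, and satisfies
\begin{equation}\label{eq:skeleton}
\sum_{\ell\text{ outer}}|L_\ell|^2\le C\epsilon n,\qquad \E\min B\ge\eta n/2 .
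\end{equation}
The first bound is the law of large numbers. The second follows for small $\epsilon$ from $\min B\ge\min\df-C\epsilon n$. Fix such an outcome. All probabilities below are conditional on it.

For $0\le t\le T$, let $D_t$ be the least deficit of a coloring in which none of the first $t$ traps has a monochromatic center. Then $D_0=\min\df$, and every coloring of discrepancy at most $K$ has deficit at least $D_T$. By (F3), both $D_0$ and $D_T$ have variance $O(n\log^4n)$. The $D_t$ are nondecreasing integers, so by \eqref{eq:cut} it suffices to prove that
\begin{equation}\label{eq:goal}
\Pr(D_t>D_{t-1})=\Omega(1)\quad\text{uniformly in }1\le t\le T.
\end{equation}

Fix $t$ and remove trap $t$. For $\x\in\{\pm1\}^{V_0}$, let $\Phi(\x)$ be the least deficit of the remaining labels over all extensions of $\x$ in which none of the first $t-1$ centers is monochromatic. Then $\Phi=B+F$, where $F$ is independent of the bulk and $0\le F\le C\epsilon n$. The feet of trap $t$ are independent of $\Phi$.

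\medskip\noindent\emph{Step 2: new labels raise the minimum.}
Let $B'$ be the deficit of $d$ further independent bulk labels, and put $Y=\min(\Phi+B')-\min\Phi$. If $\mathbf z$ is the lexicographically first minimizer of $F+B+B'$, then $Y\ge B'(\mathbf z)$. The $M+d$ labels are exchangeable, so
\[
\E Y\ge\frac d{M+d}\,\E\big[(B+B')(\mathbf z)\big]\ge\frac d{n+d}\,\E\min B\ge\frac{\eta d}3 .
\]
A label changes a minimum by at most its squared size. Hence $\E[Y\mid\Phi]\le Cd$, and $\operatorname{Var}(Y\mid\Phi)\le Cd$ by (F3). It follows that $\E[Y\mid\Phi]\ge\eta d/6$ with probability at least $\eta/(6C)$. In that case Chebyshev's inequality gives
\begin{equation}\label{eq:rigid}
\Pr(Y\le\eta d/12\mid\Phi)=O(1/d).
\end{equation}

Let $\x^*$ be the first minimizer of $\Phi$, with color classes $V^+,V^-\subseteq V_0$. In the graph formed by the bulk, its cut is within $C\epsilon n$ of the maximum, and the maximum is at least half of the total weight. For small $\epsilon$ this cut therefore has weight at least $c^2n/5$ whp. By the Cauchy--Schwarz inequality, its squared weight is at most $\min(|V^+|,|V^-|)$ times the sum of the squared weighted degrees, and that sum has expectation $O(n)$. By Markov's inequality there is thus a constant $\theta>0$ such that, with probability at least $\eta/(12C)$, both \eqref{eq:rigid} and $|V^\pm|\ge\theta n$ hold. Fix such a $\Phi$.

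\medskip\noindent\emph{Step 3: the trap forces a monochromatic center.}
Let $\mathcal A$ be the event that all short legs of trap $t$ have their feet in $V^-$ and all long legs have their feet in $V^+$. Its probability is at least $\theta^{2Jd^2}$. On $\mathcal A$ we can extend $\x^*$ by coloring every $u_j$ with $+1$ and every $w$ with $-1$. This balances all legs, so $D_{t-1}\le\min\Phi+J^2$.

Suppose that also $D_t=D_{t-1}$. A coloring that attains $D_t$ gives $+1$ to some $u_i$ and $-1$ to some $u_j$, and at most $J^2$ legs contain an unbalanced pair. So for some $i\ne j$ the following event $\mathcal E_{ij}$ occurs:
\begin{quote}
there is an $\x$ with $\Phi(\x)\le\min\Phi+J^2$ that, apart from at most $J^2$ legs, equals $\x^*$ on the feet of $u_i$ and equals $-\x^*$ on the feet of $u_j$.
\end{quote}

We bound $\Pr(\mathcal E_{ij}\mid\Phi,\mathcal A)$ by building the $d$ labels of Step 2 out of these feet. Given $\mathcal A$, each of $u_i$ and $u_j$ has $d^2$ independent uniform feet in $V^+$ and as many in $V^-$. Draw the $d$ label sizes. With probability $1-O(1/d)$ none exceeds $d^{1/4}$. Give the positions within each label alternating target colors. For each position, choose $\sigma\in\{+,-\}$ with probability $|V^\sigma|/|V_0|$. Fill the position with the next unused foot in $V^\sigma$, taken from $u_i$ if the target is $\sigma$ and from $u_j$ otherwise.

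The positions receive independent uniform vertices of $V_0$. The labels therefore have the law required in Step 2, up to $O(1/d)+o(1)$ in total variation. On $\mathcal E_{ij}$, the coloring $\x$ meets all but $J^2$ targets, so it balances all but $J^2$ of the new labels. For large $d$ this gives
\[
Y\le J^2+J^2\sqrt d\le\eta d/12 .
\]
By \eqref{eq:rigid}, $\Pr(\mathcal E_{ij}\mid\Phi,\mathcal A)=O(1/d)+o(1)$, with an implied constant independent of $d$. Choose $d$ so that this is below $1/(2J^2)$. Then $\Pr(D_t>D_{t-1})\ge\eta\,\theta^{2Jd^2}/(24C)$, which proves \eqref{eq:goal}.
\end{proof}

Since $\MC(G)=O(n)$ whp, Lemmas~\ref{lem:linear} and~\ref{lem:bounded} and Theorem~\ref{thm:sep} give the following.

\begin{corollary}\label{cor:B}
For every $c\ge4.6$ there is $\delta>0$ such that whp every coloring of minimum discrepancy has cut weight at most $(1-\delta)\MC(G)$. In particular, Conjecture~\ref{conj:B} is false.
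\end{corollary}

\section{Algorithmic results}

\subsection{The Majority Cut Algorithm}

This algorithm of \cite{NRS}, which builds on \cite{CGHS}, colors the vertices $1,\dots,n$ in order. The first $\epsilon n$ receive independent fair signs. Each later vertex $t$ receives $-1$ if $Z_t=\sum_{i<t}[\R^T\R]_{i,t}x_i$ is nonnegative, and $+1$ otherwise. For comparison, a random cut has expected weight $c^2(n-1)/4$.

\begin{theorem}\label{thm:majority}
Let $G$ be a random instance of $\overline{\mathcal G}_{n,n,c/n}$, where $c$ is a sufficiently large constant, and let $0\le\epsilon\le10^{-3}$. For large $n$, the output $\x$ of the Majority Cut Algorithm satisfies
\[
\Big(1+\frac{0.69}c\Big)\frac{c^2n}4\le\E\,\Cut(G,\x)\le\E\,\MC(G)\le\Big(1+\frac1c\Big)\frac{c^2n}4 .
\]
\end{theorem}

The analysis in \cite{NRS} uses that an odd label has imbalance at least $1$. The typical imbalance is in fact of order $\sqrt c$, and in Appendix~\ref{app:majority} we follow its mean square by a differential inequality.

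\subsection{The threshold for weak bipartization}

Choose a maximal matching of the clique on each $L_\ell$. We call the union $G^{(b)}$ of these matchings, with multiple edges kept, a \emph{matching graph}. A strong label is \emph{eligible} if one of its edges lies on an odd cycle of $G^{(b)}$ whose edges come from distinct labels.

The Weak Bipartization Algorithm of \cite{NRS} starts from independent uniform matchings. As long as there is an eligible label, it selects one and redraws its matching uniformly. A \emph{selection rule} is any way of making these selections.

\begin{theorem}\label{thm:weak}
Let $G$ be a random instance of $\overline{\mathcal G}_{n,n,c/n}$, and let $c_0=1.4737\ldots$ be the positive root of $2c+e^{-2c}=3$. The following hold whp over $\R$ and the initial matchings.
\begin{description}
\item[(a)] If $c<c_0$, the algorithm terminates under every selection rule, and its output yields a perfect coloring. The expected number of redraws is at most $3/2$ times the initial number of odd cycles, which is bounded in probability.
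\item[(b)] If $c>c_0$, the algorithm runs forever under the rule that selects the eligible label of smallest index.
\item[(c)] If $c\ge4.6$, every matching graph has an eligible label, so the algorithm runs forever under every rule.
\end{description}
\end{theorem}

Part (c) needs care, because an odd cycle may use a label twice. For example, take the label $\{1,2,3,4\}$ matched as $12,34$, together with the pairs $23,45,51$. There is an odd cycle through a strong label, yet no label is eligible. The next lemma, proved in Appendix~\ref{app:rainbow}, shows that such cycles cannot help the algorithm much.

\begin{lemma}\label{lem:rainbow}
For all constants $c,\eta>0$, whp every matching graph without an eligible label can be made bipartite by deleting fewer than $\eta n$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Condition on typical label sizes. Let a label of size $k$ draw $\lfloor k/2\rfloor$ uniform edges and, if $k$ is odd, one uniform single vertex. These \emph{pieces} are drawn independently. With probability $\exp(-O(\sum_\ell|L_\ell|^2/n))=\Omega(1)$, the pieces within each label are disjoint. Given this event, they have the law of $\R$ together with the initial matchings. So statements that hold whp for independent pieces also hold whp in our model. Moreover, we may draw the pieces first and then deal them to the labels uniformly at random.

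The average degree of the resulting graph tends to
\[
2\,\E\lfloor\Po(c)/2\rfloor=c-\tfrac12(1-e^{-2c}),
\]
which increases with $c$ and equals $1$ at $c_0$.

(a) By (F1), whp the cycles are disjoint and have at most $\log n$ edges in total, and each component holds $O(\log^2n)$ pieces. Let $A$ be the set of labels that are dealt an edge of a cycle. For each such edge, call the other pieces of its label its \emph{companions}. There are at most $\log^2n$ companions, each sampled from $\Omega(n)$ pieces. So whp they lie in distinct components, all of which are trees.

Form a graph $G^+$ by replacing the matching of each $\ell\in A$ with a star that joins a new node to all of $L_\ell$. By the preceding paragraph, the cycles of $G^+$ are just the initial cycles, subdivided. As long as only labels of $A$ have been redrawn, a cycle of the current matching graph gives a closed trail in $G^+$, and so it is one of the initial cycles. By induction, only labels of $A$ are ever eligible.

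A redraw of a strong label keeps a given edge with probability at most $1/3$. If the edge on the cycle is lost, the label is never eligible again, and the cycle never returns. This proves the bound on the number of redraws. Each redraw takes linear time, since the cycles are disjoint. At the end the only odd cycles are those of $G_2$. Delete one edge from each and properly $2$-color what remains. The resulting coloring is perfect.

(b) Set aside the first $\lceil\log n\rceil$ labels. By (F1), the edges of the others whp contain a tree with $\Omega(n)$ vertices and depth $O(\log n)$, which we choose before dealing. A given path of the tree repeats a label with probability $O(\log^3n/n)$. Apply Markov's inequality within the larger side of the bipartition of the tree. We find that whp there are $\Omega(n^3)$ triples of vertices, any two of which are joined by an even path with distinct labels.

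Each label that was set aside is such a triple with probability $\Omega(1)$, independently of the others. So whp one of them, say $\ell$, is such a triple. Whichever edge $\ell$ chooses, it closes an odd cycle with distinct labels, provided that no label of larger index has been redrawn. Thus $\ell$ stays eligible, the rule never selects a larger index, and the algorithm never stops.

(c) Suppose that deleting fewer than $\eta n$ edges makes a matching graph bipartite. A proper $2$-coloring of what remains balances every label that lost no edge. The claim now follows from Lemmas~\ref{lem:linear} and~\ref{lem:rainbow}.
\end{proof}

The same proof works if cycles with repeated labels are allowed in the definition of eligibility.

\subsection{An exact algorithm beyond the threshold}

Instead of committing to matchings, we extend a partial coloring. The \emph{slack} of a label $\ell$ in color $\sigma$ is $\lceil|L_\ell|/2\rceil$ minus the number of its vertices colored $\sigma$. The two slacks add up to the number of uncolored vertices of $\ell$, plus $1$ if $|L_\ell|$ is odd. A completely colored label is balanced exactly when neither slack is negative.

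A label is \emph{open} if both slacks are positive. It is \emph{tight} if it has even size and both slacks equal $1$. A tight label has exactly two uncolored vertices, which must get opposite colors. We regard it as an edge of the \emph{tight graph}. A partial coloring is \emph{clean} if the tight graph is a forest and every label is either open, or completely colored and balanced.

\begin{lemma}\label{lem:unicyclic}
Consider a clean partial coloring and a set $X$ of uncolored vertices such that each component of $I[X]$ has at most one cycle. Using only $I[X]$ and the slacks, one can color $X$ in polynomial time so that no slack becomes negative.
\end{lemma}
\begin{proof}
All labels that meet $X$ are open. In a tree component, color one vertex arbitrarily. If a cycle passes through an even number of vertices of $X$, color them alternately. If the number is odd, pick a label on the cycle that is not tight. It has slack at least $2$ in some color. Give that color to its two neighbors on the cycle, and alternate along the rest.

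Now move outwards. Each label is reached with nonnegative slacks, and their sum is at least its number of uncolored vertices. So its remaining vertices in $X$ can be colored.
\end{proof}

To \emph{propagate} is to repeat the following step for as long as possible. Take the first label that has an uncolored vertex and has slack at most $0$ in some color $\sigma$, and \emph{process} it by giving all its uncolored vertices the color $-\sigma$.

\begin{algo}[Propagation with Repair]\label{alg}
The input is $\R$. The algorithm aborts if the cycles of $G_2$ are not disjoint, or if the hypothesis of Lemma~\ref{lem:unicyclic} fails when it is invoked.
\begin{enumerate}
\item Replace one pair on each cycle of $G_2$ by an empty label.
\item While more than $n/10$ vertices are uncolored, perform a \emph{round}:
\begin{enumerate}
\item Give the first uncolored vertex the color $+1$ and propagate. Let $U$ be the set of vertices colored in this round. After each processed label, interrupt the propagation if $I[U]$ contains a cycle.
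\item If there was no interruption, add to $U$ all vertices on cycles of the tight graph.
\item If $I[U]$ contains a cycle, call the round \emph{exceptional}. In that case erase the colors on $U$, color $U$ by Lemma~\ref{lem:unicyclic}, and propagate.
\item Abort if the partial coloring is not clean.
\end{enumerate}
\item Color the remaining vertices by Lemma~\ref{lem:unicyclic}, and return the coloring.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:exact}
Let $G$ be a random instance of $\overline{\mathcal G}_{n,n,c/n}$ with $0<c\le5/2$. Algorithm~\ref{alg} runs in polynomial time and whp returns a perfect coloring, which has maximum cut weight and minimum discrepancy. In particular, whp $\disc(\Sigma)\le2$ and
\[
\MC(G)=\sum_\ell\big\lfloor|L_\ell|^2/4\big\rfloor-N_{odd}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:exact}. We show that the forced colors form a subcritical branching process throughout the run. As a result, whp no round meets two cycles, and a single cycle can always be repaired.

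\section{Discussion and some open problems}

For $c\le5/2$, one coloring solves both \textsc{Weighted Max Cut} and discrepancy minimization, and it can be found efficiently. For $c\ge4.6$, the two problems have no common solution even approximately. The guarantee of \cite{NRS} for weak bipartization, with an arbitrary selection rule, extends to all $c<c_0$ and to no $c>c_0$.

We do not expect the constants $5/2$ and $4.6$ to be optimal. Theorem~\ref{thm:sep} applies whenever the minimum deficit is linear, so the following statement would complete the picture.

\begin{conjecture}
There is a constant $c_*$ such that whp a perfect coloring exists if $c<c_*$, and whp the minimum deficit is $\Omega(n)$ if $c>c_*$.
\end{conjecture}

The corresponding statement for random $k$-SAT was proved recently; see \cite{Pan} for an account. An additional obstacle here is the lack of evident monotonicity in $c$, since adding a vertex to an even label makes it easier to balance. We also leave open the behavior of weak bipartization at $c=c_0$, and how far beyond $c_0$ a well-chosen selection rule can take it.

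\appendix

\section{Proof of Theorem~\ref{thm:majority}}\label{app:majority}

We have $\E\sum_\ell|L_\ell|^2=(c^2+c)n-c^2$, so the upper bound follows from \eqref{eq:cut}. Put $s_\ell(t)=\sum_{i\le t}\R_{\ell,i}x_i$ and $q_t=\frac1{cn}\sum_\ell s_\ell(t)^2$. By \eqref{eq:cut}, the lower bound will follow from
\begin{equation}\label{eq:qn}
\E q_n\le0.308+\epsilon+O(c^{-1/6})+o(1).
\end{equation}
Note that $Z_t=\sum_\ell\R_{\ell,t}s_\ell(t-1)$, and that for $t>\epsilon n$
\begin{equation}\label{eq:step}
q_t-q_{t-1}=\frac{|S_t|-2|Z_t|}{cn}.
\end{equation}

\paragraph{A fourth moment bound.}
Fix labels $\ell\ne\ell'$ and let $h=s_\ell-s_{\ell'}$. At every step $x_t=g(Z_t)$ for a nonincreasing function $g$, which in the initial phase is a random constant. Condition on the past, on $g$, and on the entries of column $t$ outside these two rows. Let $Z'$ be the contribution of those entries to $Z_t$.

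The value $h$ changes by $g(Z'+s_\ell)$ with probability $p(1-p)$, changes by $-g(Z'+s_{\ell'})$ with the same probability, and otherwise stays fixed. Its mean change times $h$ is therefore at most $0$. So in one step $\E h^2$ grows by at most $2p$, and $\E h^4$ grows by at most $2p(6\E h^2+1)$. Thus $\E h^4\le2c(12c+1)$ at all times.

Let $\bar s$ be the average of the $s_\ell$. Jensen's inequality gives $\E(s_\ell-\bar s)^4=O(c^2)$. In the initial phase $s_\ell$ is a sum of independent symmetric terms, so $\E s_\ell^4=O(c^2)$ and $\E q_t^2=O(1)$. After it, \eqref{eq:step} gives $\bar s^2\le cq_t\le cq_{\lfloor\epsilon n\rfloor}+\frac1n\sum_v|S_v|$, so $\E\bar s^4=O(c^2)$. Altogether,
\begin{equation}\label{eq:fourth}
\E s_\ell(t)^4=O(c^2)\quad\text{for all }\ell\text{ and }t.
\end{equation}

\paragraph{The drift.}
We use the mean central limit theorem \cite{Go}. Consider a sum of independent centered variables, with variance $\sigma^2$ and with third absolute moments summing to at most $\rho$. The theorem states that the expectation of a $1$-Lipschitz function of the sum is within $\rho/\sigma^2$ of its expectation under $\mathcal N(0,\sigma^2)$.

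Given the past $\mathcal F_{t-1}$, apply this to the centered version of $Z_t$, with $\sigma^2=(1-p)c^2q_{t-1}$ and $\rho=p\sum_\ell|s_\ell(t-1)|^3$. Shifting a centered normal variable cannot decrease its mean absolute value. Hence
\[
\E[|Z_t|\mid\mathcal F_{t-1}]\ge\sqrt{2/\pi}\,\sigma-\min(\sigma,\rho/\sigma^2)\ge\sqrt{2/\pi}\,\sigma-\rho^{1/3}.
\]
By \eqref{eq:fourth}, $\E\rho^{1/3}=O(c^{5/6})$. Writing $b(q)=1-\sqrt{8q/\pi}$, we obtain for $t>\epsilon n$
\[
\E[q_t-q_{t-1}\mid\mathcal F_{t-1}]\le\frac{b(q_{t-1})+e_t}n,\qquad e_t\ge0,\qquad\E e_t=O(c^{-1/6})+o(1).
\]

\paragraph{Comparison with a differential equation.}
Let $y'=b(y)$ with $y(0)=0$, and put $\Delta_t=q_t-y(t/n)$. Define $\psi$ by $\psi(0)=0$ and $\psi'(z)=\min(1,\sqrt n\,z_+)$, so that $0\le z_+-\psi(z)\le n^{-1/2}$. Since $b$ is decreasing,
\[
\psi'(\Delta_{t-1})\big(b(q_{t-1})-b(y((t-1)/n))\big)\le0 .
\]
By \eqref{eq:step} and \eqref{eq:fourth}, the increments of $\Delta_t$ have second moment $O(n^{-2})$ for fixed $c$. Taylor's formula now gives
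\[
\E\psi(\Delta_t)\le\E\psi(\Delta_{t-1})+\frac{\E e_t+o(1)}n+O(n^{-3/2}).
\]
At $t=\lfloor\epsilon n\rfloor$ we have $\E\psi(\Delta_t)\le\E q_t\le\epsilon$. Summing gives $\E q_n\le y(1)+\epsilon+O(c^{-1/6})+o(1)$.

Finally, $y$ reaches the value $\pi r^2/8$ at time $\frac\pi4(-r-\ln(1-r))$. For the value $0.308$ this time exceeds $1.007$. So $y(1)<0.308$, and \eqref{eq:qn} follows. \qed

\section{Proof of Lemma~\ref{lem:rainbow}}\label{app:rainbow}

We split the graph into expanding parts and color each part by the parities of random walks, an idea taken from Goldreich and Ron \cite{GR}. We may assume that $\eta<1$.

Let $g=\lceil\sqrt{\log n}\rceil$ and let $\Delta$ be a large constant. Discard the labels on cycles of $G_2$ and those on cycles of $I$ of length at most $2g$. The expected number of cycles of length $2k$ in $I$ is at most $c^{2k}$, so whp these labels have total size $o(n)$. Discard also the labels that have size above $\Delta$ or contain a vertex with $|S_v|>\Delta$. By Markov's inequality, their total size is at most $\eta n/5$, except with a probability that tends to $0$ as $\Delta\to\infty$. The lemma does not involve $\Delta$, so it suffices to argue on this event.

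Let $G'$ be what remains of a matching graph without an eligible label. It has maximum degree at most $\Delta$, no cycle of length at most $g$, and no odd cycle with distinct labels. Any $k$ edges of $G'$ on $s$ vertices give a subgraph of $I$ with $2k$ edges and at most $s+k$ nodes. By (F2), there is therefore a constant $\delta>0$ such that any $s\le\delta n$ vertices span at most $(1+\eta/5)s$ edges of $G'$.

Put $\phi=\eta/(5\log_2(2/\delta))$ and start with the single part $V$. Suppose that a part has more than $\delta n$ vertices, and that a nonempty set $X$ of at most half of them sends at most $\phi|X|$ edges to the rest of the part. Then delete those edges, split off $X$, and repeat. A vertex lies in the smaller side at most $\log_2(2/\delta)$ times, so at most $\eta n/5$ edges are deleted. The final parts of size at most $\delta n$ become forests after at most $\eta n/5+n/g$ further deletions. It remains to show that each of the at most $1/\delta$ larger parts becomes bipartite after $o(n)$ deletions.

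Consider such a part, with $N$ vertices. Let $P$ be the random walk on it that crosses each incident edge with probability $1/(2\Delta)$ and otherwise stays put. It is lazy and symmetric, with conductance at least $\phi/(2\Delta)$. Cheeger's inequality \cite{SJ} gives $|P^t(u,v)-1/N|\le\lambda^t$, where $\lambda=1-\phi^2/(8\Delta^2)$. Choose $T=O(\log n)$ with $\lambda^T\le1/(2N)$.

Pick a uniform root. For each vertex $v$, independently sample a $T$-step walk from the root conditioned to end at $v$, and color $v$ by the parity of the number of edges crossed. A monochromatic edge and the walks to its ends form a closed walk $z_0,\dots,z_{2T+1}=z_0$ with an odd number of edge crossings. This walk contains an odd cycle, and so it uses two different edges of one label. Call closed walks with the latter property \emph{bad}. A given closed walk arises in this construction with probability at most
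\[
\frac1N\cdot(2N)^2\cdot2\Delta\prod_iP(z_i,z_{i+1})=8\Delta N\prod_iP(z_i,z_{i+1}).
\]

A bad walk has two positions, at cyclic distance $t\le T$, whose vertices $z,z'$ lie on different edges of one label $\ell$. The walk between them contains a path that joins two distinct vertices of $L_\ell$ and uses no edge of $\ell$. So $\ell$ lies on a cycle of $I$ of length at most $2t+2$, which forces $t\ge g$. There are at most $N\Delta$ choices for $(z,z')$. The sum of $\prod_iP(z_i,z_{i+1})$ over all bad walks is therefore at most
\[
(2T+1)^2\cdot N\Delta\cdot\Big(\frac1N+\lambda^g\Big)\cdot\frac2N=o(1).
\]
Hence the expected number of monochromatic edges is $o(N)$. In total, $3\eta n/5+o(n)$ deletions suffice. \qed

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

The running time is clearly polynomial. If the algorithm does not abort, it balances every label that was not emptied. An emptied pair is then balanced exactly when its cycle is even, so the output is perfect. We must show that an abort has probability $o(1)$.

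\subsection{Reduction to an acyclic graph of pairs}

We will prove that
\begin{equation}\label{eq:acyclic}
\Pr(G_2\text{ is a forest and the algorithm aborts})\le n^{-1/2+o(1)} .
\end{equation}
To see that this suffices, let $\R^-$ be the matrix after step 1. For a matrix $\mathbf Q$, let $\pi(\mathbf Q)$ count the sets of two vertices that are connected in its graph of pairs. Any $\R$ with $\R^-=\mathbf Q$ is obtained by filling some empty rows of $\mathbf Q$ with such sets. Hence
\[
\Pr(\R^-=\mathbf Q)\le\Pr(\R=\mathbf Q)\Big(1+\frac{\pi(\mathbf Q)p^2}{(1-p)^2}\Big)^n\le\Pr(\R=\mathbf Q)\,e^{2c^2\pi(\mathbf Q)/n}.
\]
Counting paths in $G_2$ gives $\E\pi(\R)=O(n)$, because $c^2e^{-c}<1$. So whp $\pi(\R^-)=\pi(\R)\le n\log\log n$, in which case the last factor is $n^{o(1)}$. Thus \eqref{eq:acyclic} implies the theorem.

From now on we consider only runs in which $G_2$ is a forest and all labels have size at most $\log n$. For a partial coloring, let $W$ be the set of uncolored vertices and put $r_\ell=|L_\ell\cap W|$.

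\subsection{The state between rounds}

\begin{lemma}\label{lem:uniform}
Condition on the label sizes, on the run up to the end of a round without an abort, and on the columns of the colored vertices. Then the sets $L_\ell\cap W$ are distributed as independent uniform $r_\ell$-subsets of $W$, conditioned on the tight graph being a forest.
\end{lemma}
\begin{proof}
Matrices with the same row sums are equally likely. So it suffices to check that the run is unchanged if the sets $L_\ell\cap W$ are replaced by any others of the same sizes that keep the tight graph acyclic.

Every processed label and every set $U$ so far is disjoint from $W$. Apart from the sizes and the columns outside $W$, the run has therefore consulted only the cycles of earlier tight graphs. A label that was tight earlier is now either tight or completely colored. So each earlier tight graph is the disjoint union of a graph outside $W$ and a subgraph of the present forest. The replacement does not affect its cycles.
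\end{proof}

Let $a_+$, $a_-$ and $a_0$ be $p$ times the numbers of positive, negative and uncolored vertices, so that $a_++a_-+a_0=c$. With independent Poisson variables, define
\[
f(a)=\Pr\big(\Po(a)-\Po(c-a)\in\{0,1\}\big).
\]
Put $\epsilon=10^{-4}$. Call a partial coloring \emph{typical} if it has at most $\frac12(a_0^2e^{-a_0}+\epsilon)n$ tight labels and, for both colors $\sigma$,
\begin{equation}\label{eq:typical}
\sum_{\substack{\ell\text{ open}\\\text{slack $1$ in }\sigma}}r_\ell(r_\ell-1)\le(a_0^2f(a_\sigma)+\epsilon)n,
\qquad
\sum_{\ell\text{ open}}r_\ell(r_\ell-1)\le(a_0^2+\epsilon)n .
\end{equation}

\begin{lemma}\label{lem:typical}
Except with probability $n^{-\omega(1)}$, the partial coloring is typical initially and after every round, as long as there has been no abort, at most $\sqrt n$ rounds have been exceptional, and no round has colored more than $n^{1/4}$ vertices.
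\end{lemma}
\begin{proof}
First consider any procedure that runs on an unconditioned $\R$ and colors vertices one at a time, without recoloring. Suppose that it chooses the next vertex and its color using only the label sizes, the columns of colored vertices, and the rows of labels that are no longer open. Given this information, the uncolored parts of the open labels are independent uniform subsets of $W$ of known sizes.

Build a matrix $\R'$ with the same row sums as follows. When the $i$-th positive vertex is colored, copy its entries in the rows that were open into column $i$. For the $j$-th negative vertex, use column $n+1-j$. Draw the other entries of that column from their conditional law, given the row sums and the columns of $\R'$ already filled. When the procedure stops, fill the remaining columns from their conditional law. Every column is filled with the correct conditional law, so $\R'$ is distributed as $\R$.

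Suppose that $i$ vertices are positive and $j$ are negative. For an open label, the numbers $P,N,r$ of its positive, negative and uncolored vertices are the numbers of ones of its row of $\R'$ in the first $i$, the last $j$ and the middle columns. For fixed $i,j$, these triples are independent over all rows of $\R'$. Their entries are independent binomials with means $a_+,a_-,a_0$. Slack $1$ in the positive color means that $P+1=\lceil(P+N+r)/2\rceil$. In the Poisson limit, which is uniform in $i$ and $j$,
\[
\E\big[r(r-1)\mathbf 1\{P+1=\lceil(P+N+r)/2\rceil\}\big]=a_0^2\Pr\big(P=\lceil(P+N+r)/2\rceil\big)=a_0^2f(a_+).
\]
The negative color is symmetric. In the same limit, $\E r(r-1)=a_0^2$ and $\Pr(r=2)=\frac12a_0^2e^{-a_0}$. Apply Hoeffding's inequality to the contributions of rows of size at most $\log n$, and take a union bound over $i,j$. The probability that all sizes are at most $\log n$ and the procedure ever reaches an atypical coloring is $\exp(-\Omega(n/\log^4n))$.

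Now fix a list of at most $\sqrt n$ round numbers, each with at most $n^{1/4}$ vertices and their colors. In a listed round, let the procedure assign the listed colors to those listed vertices that are uncolored. In any other round, let it color the first uncolored vertex $+1$ and propagate, with no checks. This procedure is of the above kind, and there are only $\exp(O(n^{3/4}\log n))$ lists. Under the conditions of the lemma, one of the lists reproduces the states of Algorithm~\ref{alg} between rounds. A union bound over the lists completes the proof.
\end{proof}

The next estimate is the source of the constant $5/2$.

\begin{lemma}\label{lem:numeric}
If $c\le5/2$, then $\frac12ca_0\big(f(a_+)+f(a_-)\big)\le0.991$.
\end{lemma}
\begin{proof}
For $0\le\theta\le1$ we have
\[
c^2f(c\theta)=\sum_{k\ge0}\frac{c^{k+2}e^{-c}}{k!}\Pr\big(\mathrm{Bin}(k,\theta)=\lceil k/2\rceil\big).
\]
The term $k=0$ is at most $4/e^2<0.542$. The other terms increase with $c$ on $(0,3]$, so we bound them at $c=5/2$. With $a=5\theta/2$, $b=5/2-a$ and $z=ab\le25/16$, their sum there is
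\[
\frac{25}4e^{-5/2}\,a\,\Big[\,b\sum_{j\ge0}\frac{z^j}{((j+1)!)^2}+\sum_{j\ge0}\frac{z^j}{j!\,(j+1)!}\Big].
\]
The two series are convex in $z$. Evaluating them at $0$ and $25/16$ shows that they are at most $1+0.3z$ and $1+0.65z$, respectively. The bracket is thus at most $1+2.625b+0.1b^2-0.3b^3$, which is below $4.31$ for $b\ge0$. Hence $c^2f(c\theta)\le0.542+5.54\,\theta$.

With $t=(a_++a_-)/c$, the quantity in the lemma is therefore at most
\[
(1-t)(0.542+2.77t)\le\frac{3.312^2}{4\cdot2.77}<0.991 .\qedhere
\]
\end{proof}

\subsection{A single round}

Fix a clean typical state with $|W|\ge n/11$. Let $\Pr^*$ be the law under which the sets $L_\ell\cap W$ are independent and uniform. The tight graph has average degree at most $ca_0e^{-a_0}+11\epsilon\le c/e+11\epsilon<0.925$. For large $n$, its expected number of cycles under $\Pr^*$ is at most $\sum_{j\ge2}0.93^j/(2j)<0.9$. By Lemma~\ref{lem:uniform}, the true conditional probability of any event is thus at most $10$ times its probability under $\Pr^*$.

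For distinct $u,w\in W$, draw an arc $(u,\sigma)\to(w,-\sigma)$ if they share a label that has slack $1$ in $\sigma$ in this state. For $X\subseteq W$, consider all $(u,\pm1)$ such that $u\in W$ lies in $X$ or shares a label with a vertex of $X$. Let $\Gamma(X)$ be the set of vertices reachable from these along zero or more arcs. Let $v$ be the first vertex of $W$, and write $\Gamma^k$ for the $k$-th iterate of $\Gamma$ applied to $\{v\}$.

\begin{lemma}\label{lem:round}
If $I[\Gamma^4]$ has at most one cycle, the round colors only vertices of $\Gamma^3$ and does not abort. If it has no cycle, the round is not exceptional.
\end{lemma}
\begin{proof}
In step 2(a), the set $U$ is connected through the processed labels. While $I[U]$ is a tree, an unprocessed label therefore has at most one vertex in $U$. So each processing step follows arcs, and $U\subseteq\Gamma^1$. If there is no interruption, no slack becomes negative.

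Every cycle of the tight graph contains a label that became tight in this round, and such a label meets $U$. The labels that were tight before the round give arcs in both colors. So after step 2(b) we have $U\subseteq\Gamma^2$, and $I[U]$ is connected. If $I[U]$ has no cycle, the round ends in a clean state.

Otherwise $I[U]$ contains the only cycle of $I[\Gamma^4]$, and Lemma~\ref{lem:unicyclic} applies. Consider the second propagation. As long as it stays in $\Gamma^3$, it creates no further cycle. So a label that meets $U$ gains no colored vertex before it is processed, and any other label gains at most one. By induction, the propagation starts in labels that meet $U$ and then follows arcs. It therefore stays in $\Gamma^3$ and makes no slack negative. A cycle in the final tight graph would lie in $\Gamma^4$ and avoid $U$, so it would be a second cycle. Hence the final state is clean.
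\end{proof}

\begin{lemma}\label{lem:explore}
Under $\Pr^*$, the graph $I[\Gamma^4]$ has a cycle with probability at most $n^{-1+o(1)}$. With probability at least $1-n^{-2+o(1)}$, it has at most one cycle and $|\Gamma^4|\le n^{1/4}$.
\end{lemma}
\begin{proof}
We explore from $v$. Whenever a label is found, we expose all its vertices in $W$. Each of them that was found earlier, other than the one through which the label was found, counts as a \emph{coincidence}. The explored graph is a tree plus one edge for each coincidence.

A \emph{search} starts with $(u,+1)$ and $(u,-1)$ pending for all vertices $u$ found so far. To treat a pending $(u,\sigma)$, test which of the unfound labels with slack $1$ in $\sigma$ contain $u$, and expose those that do. For each vertex $w$ thus found for the first time, make $(w,-\sigma)$ pending. A \emph{stage} exposes all labels of the vertices found so far and then performs two searches. We perform six stages.

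We claim that a stage without coincidences, started with the found set $X$, finds all of $\Gamma(X)$. After its first search, all tight labels at found vertices have been found. We check that the states treated in the second search are closed under arcs. Consider an arc from a treated state through a label $\ell$. If $\ell$ was found before this search, all its vertices are treated in both colors. Otherwise $\ell$ was found from some $(u,\sigma)$, and its other vertices are treated only in color $-\sigma$. Arcs from $(u,\sigma)$ lead to treated states. Any other arc from a treated state requires $\ell$ to be tight. In that case $u$ is new in this search and is treated only in color $\sigma$, so the arc leads back to $(u,\sigma)$. This proves the claim. If there is at most one coincidence, five stages have none, and so the explored graph contains $I[\Gamma^4]$.

It remains to bound the size of the exploration. While only $n^{o(1)}$ vertices have been tested, the unfound labels contain the tested vertex independently, each with probability at most $(1+o(1))r_\ell/|W|$. By \eqref{eq:typical}, treating a state of color $\sigma$ creates on average at most
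\[
\mu_\sigma=ca_0f(a_\sigma)+12\epsilon
\]
pending states, all of color $-\sigma$. Lemma~\ref{lem:numeric} gives $\sqrt{\mu_+\mu_-}\le0.993$. Give a pending state of color $\sigma$ the weight $\sqrt{\mu_\sigma}$, which lies between two positive constants. Treating it adds expected weight at most $0.993\sqrt{\mu_\sigma}$, and the added weight is dominated by a sum of independent terms of size $O(\log n)$ with that bound on its mean.

Let $H_k$ be the pending weight after $k$ steps. For a small constant $\kappa>0$, the process $\exp(\kappa(H_k+\kappa k)/\log n)$ is then a supermartingale until the search ends. So a search from $s$ vertices lasts more than $s\log^3n$ steps with probability $n^{-\omega(1)}$. By the Chernoff bound, exposing all labels of a vertex yields more than $\log^2n$ new labels with probability $n^{-\omega(1)}$.

Thus the six stages expose only $(\log n)^{O(1)}$ incidences, except with probability $n^{-\omega(1)}$. Each is a coincidence with conditional probability at most $n^{-1+o(1)}$. For $j=1,2$, there are therefore at least $j$ coincidences with probability at most $n^{-j+o(1)}$.
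\end{proof}

\subsection{Completion of the proof}

Stop the run at the first abort, the first round that colors more than $n^{1/4}$ vertices, the $\lfloor\sqrt n\rfloor$-th exceptional round, or the first atypical state between rounds. Up to that time, Lemmas~\ref{lem:round} and~\ref{lem:explore} apply to each of the at most $n$ rounds. The first two reasons for stopping have total probability at most $n^{-1+o(1)}$. The expected number of exceptional rounds is at most $n^{o(1)}$, so the third has probability at most $n^{-1/2+o(1)}$. By Lemma~\ref{lem:typical}, the fourth adds only $n^{-\omega(1)}$.

Otherwise the algorithm reaches step 3 in a clean typical state with $n/11\le|W|\le n/10$. Explore the component of a vertex in $I[W]$ under $\Pr^*$. By \eqref{eq:typical}, the mean number of new vertices per step is at most $ca_0+12\epsilon\le c^2/10+12\epsilon<0.7$. The supermartingale and coincidence bounds in the proof of Lemma~\ref{lem:explore} apply, now with a single type. They show that the component has more than one cycle with probability at most $n^{-2+o(1)}$. By a union bound over the vertices, Lemma~\ref{lem:unicyclic} applies to $W$ except with probability $n^{-1+o(1)}$.

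This proves \eqref{eq:acyclic}. The formula for $\MC(G)$ and the bound on the discrepancy follow from \eqref{eq:cut} and Lemma~\ref{lem:perfect}. \qed

\end{document}
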